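\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Surfaces with trivial extendable mapping class groups]{Surfaces with trivial extendable mapping class groups in every genus and every orientable $4$-manifold}
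\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a closed connected surface with $\chi(F)\le0$, orientable or not, smoothly embedded in an orientable $4$-manifold. Suppose that its meridian is not null-homotopic in the complement. We show that $F$ is homotopic to infinitely many pairwise topologically inequivalent smooth surfaces on which no nontrivial mapping class is induced by an ambient homeomorphism, even when orientations may be reversed. Their exteriors have the same twisted homology as that of $F$. In $S^4$ this gives such surfaces in every positive genus, with every Alexander module that occurs in that genus. In any oriented $4$-manifold, every second homology class has such representatives in all large genera. A divisible class has them in every positive genus in which it can be represented at all.
\end{abstract}

\maketitle
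\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a connected orientable smooth $4$-manifold, not necessarily compact, and let $F$ be a closed connected surface smoothly embedded in its interior. We allow $F$ to be nonorientable. Put
\[
E^{\pm}_{X,\mathrm{TOP}}(F)=\operatorname{im}\bigl(\pi_0\Homeo(X,F)\longrightarrow\pi_0\Homeo(F)\bigr),
\]
and call $F$ \emph{rigid} if this group is trivial. No orientation is required to be preserved. For oriented $F$, the group therefore contains the smooth and topological orientation-preserving extendable subgroups $E^+_X(F)\le E^+_{X,\mathrm{TOP}}(F)$. Two surfaces are \emph{inequivalent} if no homeomorphism of $X$ carries one onto the other. We write $E_F=X\setminus\operatorname{int}\nu F$ for the exterior.

Niu \cite[Theorem~1.1]{Niu} proved that, for $g\ge3$, there are infinitely many oriented genus-$g$ surfaces in $S^4$ with $E^+_{\mathrm{TOP}}=1$ whose first Alexander module is that of a given classical knot. Placing them in a ball gives null-homologous examples in closed simply connected $4$-manifolds. We remove the restrictions on the genus, the module, the ambient manifold, the homology class and the orientations.

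\begin{theorem}\label{thm:main}
Suppose that $\chi(F)\le0$ and that the meridian of $F$ is nontrivial in $\pi_1(X\setminus F)$. Then every tubular neighborhood $U$ of $F$ contains infinitely many pairwise inequivalent, smoothly embedded, rigid surfaces $F'$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F'$ is diffeomorphic to $F$, is homotopic to $F$ in $U$, and has the same normal bundle.
\item There is a meridian-preserving map $E_{F'}\to E_F$ that induces isomorphisms on homology for every local coefficient system on $E_F$.
\end{enumerate}
\end{theorem}

The condition $\chi(F)\le0$ excludes only the sphere, which has no nontrivial orientation-preserving mapping class, and the projective plane, which has no nontrivial mapping class. In $S^4$ the condition on the meridian always holds.

\begin{corollary}\label{cor:sphere}
Let $g\ge1$, and let $M$ be the first Alexander module of any smooth oriented genus-$g$ surface in $S^4$. Then $M$ is the first Alexander module of infinitely many pairwise inequivalent rigid genus-$g$ surfaces in $S^4$. Likewise, every nonorientable surface with $\chi\le0$ has infinitely many pairwise inequivalent rigid embeddings in $S^4$ with each normal Euler number that it can have.
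\end{corollary}

Every classical Alexander module is allowed here. So are nonclassical modules such as $\Z[t^{\pm1}]/(3,t+1)$, the module of the $2$-twist-spun trefoil.

For oriented $X$ and $\alpha\in H_2(X;\Z)$, let $g_\alpha$ be the least genus of a connected smooth surface representing $\alpha$.

\begin{theorem}\label{thm:classes}
There is a universal constant $C$ with the following property. Let $X$ be oriented, let $\alpha\in H_2(X;\Z)$, and let $g\ge1$. Then $\alpha$ is represented by infinitely many pairwise inequivalent rigid genus-$g$ surfaces in each of these cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no spherical class has intersection number one with $\alpha$, and $g\ge g_\alpha$;
\item $\alpha\cdot\alpha=0$ and $g\ge3g_\alpha-2$;
\item $g\ge C(g_\alpha+|\alpha\cdot\alpha|)$.
\end{enumerate}
\end{theorem}

The range in (i) is the whole possible range. It applies to all divisible classes and to all classes in an aspherical manifold. For example, $\CP^2$ contains rigid surfaces of degree $d$ and genus $(d-1)(d-2)/2$ for every $d\ge3$. By (ii), the fiber class of every elliptic surface is represented by rigid tori.

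The condition on the meridian is necessary for rigidity when $X$ is closed and simply connected and $F$ is oriented of positive genus. A trivial meridian then makes the complement simply connected, and Pyronneau \cite[Theorem~4.3]{Pyr} shows that every orientation-preserving mapping class extends, provided that it preserves the Rokhlin form when $F$ is characteristic. In such an $X$, Theorem~\ref{thm:main} thus shows that a class has a rigid representative of genus $g\ge1$ if and only if it has a smooth genus-$g$ representative whose complement is not simply connected. We do not determine the least such genus for a general primitive class. For each class outside case (i), Theorem~\ref{thm:classes} may leave finitely many genera undecided.

For the unknotted surface in $S^4$, the orientation-preserving extendable subgroup has finite index, by Hirose \cite{Hirose}. Liu, Ni, Sun and Wang \cite{LNSW} found tori for which it is finite, and Q.~Liu \cite{Liu} found surfaces of every positive genus for which its action on homology is finite. Baykur and Sunukjian \cite{BS} used Seiberg--Witten invariants to restrict the smoothly extendable classes of certain surfaces to act by $\pm I$ on homology. They also gave a genus-$40$ surface with $E^+_{\mathrm{TOP}}=1$ in a hyperbolic $4$-manifold. None of these results, nor that of \cite{Niu}, excludes the hyperelliptic involution in genus one or two. This involution preserves every unoriented simple closed curve, so recovering a collection of such curves cannot detect it.

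Our general plan is that of \cite{Niu}: make the surface group visible in the exterior, perform rim surgeries \cite{FS,Livingston} along a filling sequence of curves, and remove them one at a time by retractions. The crossing formula and the subtree lemma below also come from that paper. Three further ingredients are needed.

First, we start from an arbitrary surface, so the meridian and the surgery curves may have finite order in the exterior group. We use a deform-spun version of rim surgery, in the sense of Litherland \cite{Lith}, built from a closed braid. Its effect on the peripheral kernel can be bounded purely in terms of the surface, and finitely many such surgeries make the surface group visible.

Second, nothing is known about the original exterior group, so we cannot classify all centralizers as in \cite{Niu}. We show instead that most peripheral elements come to lie in only one conjugate of the peripheral subgroup. The kernel of the last retraction is then normally generated by the perfect subgroups that centralize a nonmeridional peripheral element. Homeomorphisms of the pair preserve this description.

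Third, we use asymmetric knots from Kawauchi's imitation theory \cite{Kaw92} to recover the \emph{coorientation} of each surgery curve. This excludes the hyperelliptic involutions and their nonorientable analogues.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:peripheral} and~\ref{sec:surgery} describe the peripheral homomorphism and its change under one surgery. Section~\ref{sec:injective} makes it injective modulo the meridian. Sections~\ref{sec:isolated} and~\ref{sec:recover} recognize a surgery from the exterior group. Section~\ref{sec:rigid} proves Theorem~\ref{thm:main}, and Section~\ref{sec:classes} proves the other two results.

\section{The peripheral homomorphism and extendability}\label{sec:peripheral}

Fix a closed connected surface $\Sigma$ with $\chi(\Sigma)\le0$, and put $\pi=\pi_1(\Sigma)$. This group is torsion-free. The centralizer of a nontrivial element is solvable, and it is cyclic if $\chi(\Sigma)<0$.

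A \emph{curve} will mean a two-sided simple closed curve in $\Sigma$ that is not null-homotopic. It may separate, and it may bound a M\"obius band. Freely homotopic curves are isotopic, and a homeomorphism inducing an inner automorphism of $\pi$ is isotopic to the identity \cite{Epstein}.

We use Bass--Serre theory as in \cite{Serre}; group actions on trees are without inversions. For a curve $d$, let $\cT_d$ be the tree dual to its lifts in the universal cover. The group $\pi$ acts transitively on the edges, and a coorientation of $d$ orients them invariantly. An element of $\pi$ is elliptic on $\cT_d$ exactly when it can be freely homotoped off $d$. It fixes an edge exactly when it is conjugate to a power of $d$.

Let $F\subset X$ be an embedded copy of $\Sigma$. Put $Y=\partial\nu F$ and $G=\pi_1(E_F)$. The \emph{peripheral homomorphism} $\iota\colon\pi_1(Y)\to G$ is induced by inclusion. The meridian $\mu$ generates the kernel of $\pi_1(Y)\to\pi$, and $\pi_1(Y)$ acts on each $\cT_d$ through this quotient. We also write $\mu$ for the image of the meridian in $G$. Until Section~\ref{sec:classes} we assume that its order in $G$ is
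\[
k\in\{2,3,\dots,\infty\}.
\]
When $k=\infty$, a $k$-th power is read as $1$, and $\Z/k$ is read as $\Z$.

\begin{lemma}[Naturality; compare {\cite[Proposition~2.1]{Niu}}]\label{lem:natural}
A homeomorphism $\Psi\colon(X,F)\to(X,F')$ induces isomorphisms $\Phi\colon G\to G'$ and $\varphi\colon\pi_1(Y)\to\pi_1(Y')$ such that $\Phi\iota=\iota'\varphi$ and $\varphi(\gen\mu)=\gen{\mu'}$. Up to an inner automorphism, $\varphi$ induces the same isomorphism of surface groups as $\Psi|_F$.
\end{lemma}

\begin{proof}
Choose concentric tubular neighborhoods $\nu_2\subset\nu_1$ of $F$ and $\nu'_2\subset\nu'_1$ of $F'$ with
\[
\nu_2'\subset\Psi(\nu_2)\subset\nu'_1\subset\Psi(\nu_1).
\]
Remove $F'$ from all four sets. The composite of any two consecutive inclusions is then a homotopy equivalence, so the middle inclusion induces an isomorphism of fundamental groups. This defines $\varphi$. Including the punctured neighborhoods in the complements gives $\Phi\iota=\iota'\varphi$. Including them in the full neighborhoods shows that $\varphi$ covers $(\Psi|_F)_*$, and hence matches the kernels $\gen\mu$ and $\gen{\mu'}$.
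\end{proof}

\section{The exterior group and peripheral homomorphism for one surgery}\label{sec:surgery}

\subsection{The local model}
Let $d$ be a curve on $F$. Since $X$ is orientable and $d$ is two-sided, the normal bundle of $F$ is trivial near $d$. So $d$ has a neighborhood $(S^1\times B^3,S^1\times I)$ in $(X,F)$, where $I$ is a diameter of $B^3$. The part of $E_F$ in this neighborhood is
\[
V_0=T^2\times D,
\]
where $D$ is a disk and $T^2$ is the product of a meridian $m$ and a parallel $z$ of $d$. The circle $\partial D$ consists of two arcs $a$ and $a'$ with the same initial point and the same terminal point. The set $T^2\times a$ lies in $Y$, and $V_0$ is attached along $T^2\times a'$ to the rest $E^\circ$ of the exterior. Put $\ell=a\,(a')^{-1}$.

\begin{definition}
A \emph{block} is a compact $4$-manifold $V$ with $\partial V=\partial V_0$, together with a fibration $V\to S^1$ extending the projection of $\partial V_0$ to the circle $z$. We require the fiber to be the exterior of a knot with Alexander polynomial one, with meridian $m$ and preferred longitude $\ell$.
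\end{definition}

Gluing the tubular neighborhood $S^1\times I\times D^2$ back to $V$ gives a bundle of $3$-balls over $S^1$, trivialized on the boundary. The trivialization extends over the bundle, because every diffeomorphism of $B^3$ fixing the boundary is isotopic to the identity relative to the boundary \cite{Cerf}. Hence $E^\circ\cup V$ is the exterior of a new surface $F'\subset X$, obtained by replacing the annulus $S^1\times I$ inside $S^1\times B^3$. We call this \emph{surgery along $d$}. The product block $V=S^1\times E(J)$ gives ordinary rim surgery with the knot $J$.

By construction $\nu F'$ is identified with $\nu F$, so the two surfaces have the same circle bundle $Y$. They are homotopic by a straight-line homotopy in the balls $B^3$.

Place the basepoint in $Y$ at the initial point of $a$, and coorient $d$ in the direction of $a$. This selects an edge $e_0$ of $\cT_d$, running from a vertex $v_0$ to a vertex $w_0$, whose stabilizer in $\pi_1(Y)$ is $\gen{m,z}$.

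\begin{proposition}[One surgery; compare {\cite[Lemma~3.1 and Theorem~3.2]{Niu}}]\label{prop:one}
Let $G'$ and $\iota'$ be the exterior group and peripheral homomorphism of $F'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a map $E_{F'}\to E_F$, equal to the identity on $Y$, that induces isomorphisms on homology with all local coefficients.
\item $G'$ is the pushout of $G\leftarrow\gen{m,z}\to\pi_1(V)$. The map in \textup{(i)} induces a retraction $r\colon G'\to G$ with $r\iota'=\iota$. In particular $G\le G'$, and $\mu$ still has order $k$.
\item For an edge $e=\gamma e_0$, put $\ell_e=\iota(\gamma)\,\ell\,\iota(\gamma)^{-1}\in G'$. For a vertex $w$, put $c(w)=\ell_{e_1}^{\epsilon_1}\cdots\ell_{e_p}^{\epsilon_p}$, where $e_1^{\epsilon_1}\cdots e_p^{\epsilon_p}$ is the edge path from $v_0$ to $w$. Then, for every $\gamma\in\pi_1(Y)$ and every vertex $w$,
\begin{equation}\label{eq:crossing}
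\iota'(\gamma)=c(\gamma w)\,\iota(\gamma)\,c(w)^{-1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H_1(V)$ is free abelian on $m$ and $z$, and $V_0$ is a $K(\Z^2,1)$. So the identity of the boundary extends to a map $V\to V_0$ inducing abelianization on $\pi_1$. The universal abelian cover of $V$ is the product of a line with the infinite cyclic cover of the fiber. It is acyclic, since the Alexander polynomial is one. Thus $V\to V_0$ is a homology equivalence for all local coefficients. Extend it by the identity on $E^\circ$ and apply Mayer--Vietoris to get (i).

Since $V_0$ deformation retracts to $T^2\times a'$, we have $\pi_1(E^\circ)=G$. Van Kampen's theorem now gives (ii).

The element $\ell_e$ is well defined because $\ell$ commutes with $m$ and $z$. Represent $\gamma$ by a loop in $Y$ that crosses $T^2\times a$ only along the arc $a$. Replacing each $a^{\pm1}$ by $(a')^{\pm1}$ gives a loop in $E^\circ$ representing $\iota(\gamma)$. In $V$ the arc $a$ is homotopic to $\ell a'$. Make this substitution, and move each letter $\ell^{\pm1}$ to the left past the preceding part of $\iota(\gamma)$. The result is $\iota'(\gamma)=c(\gamma v_0)\iota(\gamma)$. Concatenating edge paths gives $c(\gamma w)=c(\gamma v_0)\,\iota(\gamma)c(w)\iota(\gamma)^{-1}$, and \eqref{eq:crossing} follows.
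\end{proof}

\subsection{The surgery knots}
For a knot $J$ with meridian $m$ and preferred longitude $\ell$, put
\[
K(J)=\pi_1(E(J))/\normal{m^k}.
\]

\begin{lemma}\label{lem:knots}
There are knots $J_1,J_2,\dots$ with Alexander polynomial one such that the groups $K=K(J_n)$ are pairwise nonisomorphic and have the following properties.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $K$ is centerless and not solvable. Its abelianization is $\Z/k$, and $[K,K]$ is perfect. Moreover $C_K(m)=\gen m\times\gen\ell\cong\Z/k\times\Z$.
\item In every action on a tree with abelian edge stabilizers, $K\times\Z$ fixes exactly one vertex.
\item No automorphism of $K$ sends $\ell$ to $\ell^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kawauchi's theorem \cite[Theorem~1.1]{Kaw92}, applied to the unknot in $S^3$, gives infinitely many imitations $J_n\subset S^3$ of the unknot with these properties: the complements are hyperbolic, have distinct volumes and have trivial isometry groups, and all nontrivial finite cyclic branched covers are hyperbolic. An imitation has the Alexander module of the knot it imitates \cite{Kaw89}, so the Alexander polynomials are one. The commutator subgroups of the knot groups are therefore perfect, and so is their image $[K,K]$.

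For $k=\infty$, the group $K$ is a lattice in $\mathrm{PSL}_2(\mathbb C)$, and $C_K(m)$ is the cusp group. For finite $k$, the orbifold theorem \cite{BP} makes the deck action on the $k$-fold branched cover isometric. So $K$ is the group of a closed hyperbolic orbifold with underlying space $S^3$ and singular set $J_n$. The element $m$ is a rotation of order $k$. The singular set is a circle without vertices, so the stabilizer of the axis of $m$ is $\gen m\times\gen\ell$, with $\ell$ translating along the axis. This proves (K1).

By Mostow--Prasad rigidity, an isomorphism between two of these lattices comes from an isometry of the quotients, and hence gives a homeomorphism of the knot complements. So the groups are pairwise nonisomorphic. An automorphism inverting $\ell$ would similarly give a self-homeomorphism of the complement that reverses the longitude in the homology of the cusp. It would be homotopic to a nontrivial isometry of the complement. This proves (K3).

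For (K2), take a torsion-free subgroup of finite index in $K$. It is the fundamental group of a compact orientable $3$-manifold whose interior is hyperbolic of finite volume. If it fixed no vertex, that manifold would contain an essential two-sided surface whose group lies in an edge stabilizer \cite[Proposition~2.3.1]{CS}. But it contains no essential sphere, disk, annulus or torus. So $K$ has a finite orbit and fixes a vertex. This vertex is unique because $K$ is nonabelian, and it is therefore fixed by $K\times\Z$.
\end{proof}

From now on every surgery knot is one of the $J_n$.

\section{Injectivity after preliminary surgeries}\label{sec:injective}

Let $N_F\trianglelefteq\pi$ be the image of $\ker\iota$. We call $F$ \emph{peripherally injective} if $N_F=1$, that is, if $\ker\iota=\gen{\mu^k}$. In this section we reach this condition by surgeries.

A \emph{multicurve} $\mathbf d$ is a finite union of disjoint curves; parallel components are allowed. For $N\trianglelefteq\pi$, let $N^{\mathbf d}$ be the subgroup generated by those elements of $N$ that can be freely homotoped off $\mathbf d$. It is normal in $\pi$, is contained in $N$, and depends monotonically on $N$.

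A loop in the cover $\Sigma_N$ has a \emph{crossing word}, which records its signed crossings with the components of the preimage of $\mathbf d$. This word lies in the free group on those components. By van Kampen's theorem, $N^{\mathbf d}$ is the kernel of the map from $N=\pi_1(\Sigma_N)$ to the fundamental group of the dual graph. Hence
\begin{equation}\label{eq:word}
N^{\mathbf d}=\{\gamma\in N:\text{the crossing word of $\gamma$ is trivial}\}.
\end{equation}

\subsection{Shrinking the kernel}

\begin{proposition}\label{prop:shrink}
For every curve $d$ there is a surgery along $d$ for which $N_{F'}\le(N_F)^d$.
\end{proposition}

\begin{proof}
Put $h=\iota(z)$ and $A=\gen{\mu,h}\le G$. Let $J=J_1$ and $K=K(J)$. We first construct a block $V$, a group $Q$ containing $A\times\gen\lambda$ with $\lambda$ of infinite order, and a homomorphism
\begin{equation}\label{eq:rep}
\pi_1(V)\longrightarrow Q,\qquad m\mapsto\mu,\quad z\mapsto h,\quad\ell\mapsto\lambda^n,
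\end{equation}
for some $n\ge1$.

If no positive power of $h$ lies in $\gen\mu$, then $A=\gen\mu\times\gen h\cong\Z/k\times\Z$. Take $V=S^1\times E(J)$, $Q=K\times\gen h$, $\lambda=\ell$ and $n=1$.

Otherwise write $h^n=\mu^b$ with $n\ge1$. Let $M$ be the exterior of a connected closed $n$-braid in the solid torus $z\times D$, and let $\lambda$ be the meridian of the braid. Then $H_1(M)$ has basis $[z],[\lambda]$, and $[\ell]=n[\lambda]$. The inner boundary torus of $M$ has a basis $\lambda,\kappa$ with $[\kappa]=n[z]$. Define
\[
V=(m\times M)\cup\bigl(S^1\times E(J)\bigr).
\]
The gluing is the linear diffeomorphism of $3$-tori that sends the meridian of $J$, its longitude and the circle factor to $m$, $\lambda$ and $\kappa m^{-b}$, respectively.

The braid fibration of $m\times M$ over the circle $z$ has degrees $0,0,n$ on these three loops. It therefore extends over $S^1\times E(J)$ by a degree-$n$ map of the circle factor. The fiber is the product of $m$ with an $n$-holed disk, with a copy of $E(J)$ attached at each hole. This is the exterior of a connected sum of $n$ copies of $J$, with meridian $m$ and longitude $\ell$. So $V$ is a block.

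By (K1) we can form
\[
Q=\bigl(A\times\gen\lambda\bigr)*_{\gen\mu\times\gen\lambda}K,
\]
identifying $\mu$ and $\lambda$ with the meridian and longitude of $J$. Map $\pi_1(m\times M)$ through its abelianization to $A\times\gen\lambda$, by $m\mapsto\mu$, $z\mapsto h$ and $\lambda\mapsto\lambda$. Map $\pi_1(S^1\times E(J))$ to $K$, killing the circle factor. These maps agree on the $3$-torus because $\kappa m^{-b}\mapsto h^n\mu^{-b}=1$. This gives \eqref{eq:rep}.

In either case, Proposition~\ref{prop:one}(ii) gives a homomorphism $G'\to G*_AQ$. By normal forms, the target contains $G*_A(A\times\gen\lambda)$. In this group the elements $g\lambda g^{-1}$, one for each coset $gA\in G/A$, freely generate the kernel of the retraction to $G$. Two edges $\gamma e_0$ and $\gamma'e_0$ satisfy $\iota(\gamma)A=\iota(\gamma')A$ exactly when they lie in the same $N_F$-orbit, that is, when they give the same component of the preimage of $d$ in $\Sigma_{N_F}$.

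Now suppose $\iota'(\gamma)=1$. Applying $r$ gives $\iota(\gamma)=1$, so $c(\gamma v_0)=1$ by \eqref{eq:crossing}. The image of $c(\gamma v_0)$ in $G*_AQ$ is the crossing word of $\gamma$ with every letter raised to the $n$-th power. The crossing word is therefore trivial, and \eqref{eq:word} completes the proof.
\end{proof}

\subsection{Choosing the curves}
Write $\pi^{d_1\cdots d_p}=(\cdots(\pi^{d_1})^{d_2}\cdots)^{d_p}$.

\begin{proposition}\label{prop:curves}
There are curves $d_1,\dots,d_p$ such that $\pi^{d_1\cdots d_p}=1$.
\end{proposition}

\begin{proof}
Call a normal subgroup of $\pi$ \emph{attainable} if it contains some $\pi^{d_1\cdots d_p}$. Homeomorphisms of $\Sigma$ preserve this property. Concatenating sequences shows that finite intersections of attainable subgroups are attainable.

For disjoint multicurves we have $(N^{\mathbf d})^{\mathbf e}\le N^{\mathbf d\cup\mathbf e}$. This follows from \eqref{eq:word}, since a loop missing $\mathbf e$ has the same crossing word for $\mathbf d\cup\mathbf e$ as for $\mathbf d$. By induction on the number of components, $N^{\mathbf d}$ is attainable whenever $N$ is.

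It is therefore enough to cut $\Sigma$ along a multicurve $\mathbf d$ so that the group of each piece meets some attainable subgroup trivially. Indeed, the intersection $N$ of these subgroups then satisfies $N^{\mathbf d}=1$.

\smallskip
\emph{Orientable surfaces and the Klein bottle.} Here $\Sigma$ is the double of a planar surface or a M\"obius band $S$; compare \cite[Sections~4--5]{Niu}. Choose arcs cutting $S$ into a disk, and let $\mathbf e$ be the union of their doubles. The folding map $\Sigma\to S$ kills $\pi^{\mathbf e}$, so its kernel on $\pi$ is attainable. This kernel meets the groups of both halves trivially. Take $\mathbf d=\partial S$.

\smallskip
\emph{Surfaces with $q\ge3$ crosscaps.} Cut $\Sigma$ into $q$ M\"obius bands and a sphere with $q$ holes, and cut the latter into pairs of pants. Every class in $H^1(\Sigma;\Z)$ is dual to a cooriented multicurve, so its kernel is attainable. Hence
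\[
N_0=\ker\bigl(\pi\to H_1(\Sigma;\Q)\bigr)
\]
is attainable. It meets the group of each of the M\"obius bands trivially. It remains to treat the pairs of pants.

Suppose first that $q=3$. Write $\pi=\gen{x,y,w\mid x^2y^2w^2}$, so that the group of the pair of pants is freely generated by $x^2$ and $y^2$. Let $d$ bound the M\"obius band with core $w$. The two sides of $d$ have groups $\gen w$ and $\gen{x,y}$, and $x,y$ form a basis of $H_1(\Sigma;\Q)$. So $N_0^d$ is normally generated by $[x,y]$. Thus the homomorphism
\[
\theta\colon\pi\to\bigl(\gen u\times\gen{s\mid s^2}\bigr)*\gen{t\mid t^2},\qquad
x\mapsto su^{-1},\quad y\mapsto u,\quad w\mapsto t,
\]
has attainable kernel. The assignment
\[
\sigma(x)=x,\qquad\sigma(y)=y\,(yw),\qquad\sigma(w)=(yw)^{-1}w
\]
fixes $yw$ and $y^2w^2$, and so defines an automorphism of $\pi$. Every automorphism of $\pi$ is induced by a homeomorphism \cite{Mangler}, so $\ker(\theta\sigma)$ is attainable. Now $\theta\sigma(x^2)=u^{-2}$ and $\theta\sigma(y^2)=u^2\,tu^2t$. These elements generate $\gen{u^2,tu^2t}$, which is free of rank two. Free groups of finite rank are Hopfian, so $\theta\sigma$ is injective on $\gen{x^2,y^2}$.

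For $q>3$, let $S$ be one of the pairs of pants. Each of its three complementary regions contains at least one of the M\"obius bands. Keep one band in each region, and collapse each of the others to a point. This gives a map $j$ to the surface with three crosscaps, carrying $S$ homeomorphically onto the pair of pants just considered. A curve $d$ avoiding the collapsed points pulls back to a curve, and
\[
(j_*^{-1}N)^{j^{-1}(d)}\le j_*^{-1}(N^d).
\]
So preimages of attainable subgroups are attainable. The subgroup $\ker(\theta\sigma j_*)$ meets $\pi_1(S)$ trivially.
\end{proof}

Propositions~\ref{prop:shrink} and~\ref{prop:curves}, together with monotonicity, give the result of this section.

\begin{corollary}\label{cor:injective}
Finitely many surgeries turn $F$ into a peripherally injective surface. \qed
\end{corollary}

\section{Isolated peripheral elements}\label{sec:isolated}

In this section and the next, $F$ is peripherally injective. Put
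\[
P=\pi_1(Y)/\gen{\mu^k},\qquad P^\times=P\setminus\gen\mu,
\]
and regard $\iota$ as an injection $P\to G$. Let $F'$ be obtained by ordinary rim surgery along $d$ with a knot $J$ from Lemma~\ref{lem:knots}. Write $K=K(J)$ and $\cT=\cT_d$, and let $P_v$ and $P_e$ denote stabilizers in $P$. Since $r\iota'=\iota$, the map $\iota'$ is an injection $P\to G'$.

Put $h=\iota(z)$. By Proposition~\ref{prop:one},
\[
G'=G*_AB,\qquad A=\iota(P_{e_0})=\gen\mu\times\gen h,\qquad B=K\times\gen h,
\]
where $m\in K$ is identified with $\mu$. Let $T$ be the Bass--Serre tree of this amalgam. We denote its vertices and edges by cosets of $G$, $B$ and $A$. Its edge stabilizers are abelian. Since $c(v_0)=1$ and $c(w_0)=\ell$, formula \eqref{eq:crossing} gives
\begin{equation}\label{eq:sides}
\iota'(\gamma)=\iota(\gamma)\quad(\gamma\in P_{v_0}),\qquad
\iota'(\gamma)=\ell\,\iota(\gamma)\,\ell^{-1}\quad(\gamma\in P_{w_0}).
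\end{equation}

Put $R=\ker r$, so that $G'=R\rtimes G$. The group $R$ meets every conjugate of $G$ trivially, and $R\cap B=[K,K]$. The quotient $R\backslash T$ is a star whose edges are indexed by $G/A$. Hence
\begin{equation}\label{eq:free}
R=\mathop{\ast}_{gA\in G/A}\ g\,[K,K]\,g^{-1}.
\end{equation}

\begin{lemma}[The surface subtree; compare {\cite[Proposition~8.2]{Niu}}]\label{lem:subtree}
There is an $\iota'$-equivariant embedding of the barycentric subdivision of $\cT$ in $T$. It sends a vertex $w$ to $c(w)G$ and the midpoint of $\gamma e_0$ to $\iota'(\gamma)B$. An element of $G'$ that carries the image of an edge of $\cT$ onto the image of an edge of $\cT$ belongs to $\iota'(P)$.
\end{lemma}

\begin{proof}
The map is equivariant by \eqref{eq:crossing}. It sends $e_0$ to the path with edges $A$ and $\ell A$, which are distinct. By \eqref{eq:crossing} again, the half of $\gamma e_0$ adjacent to an endpoint $w$ maps to the edge $c(w)\iota(\gamma)A$. Distinct edges $\gamma e_0$ give distinct cosets $\iota(\gamma)A$, because $\iota$ is injective. So the map is locally injective, and hence is an embedding.

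For the last assertion, multiply on both sides by elements of $\iota'(P)$. We may then assume that the element preserves the pair $\{A,\ell A\}$. If it exchanged these edges, it would lie in $\ell A$, and we would have $\ell^2\in A$. This contradicts (K1). So the element lies in $A\le\iota'(P)$.
\end{proof}

\begin{definition}
An element $\gamma\in P^\times$ is \emph{isolated for $\iota$} if, for $g\in G$,
\[
g^{-1}\iota(\gamma)g\in\iota(P)\quad\Longrightarrow\quad g\in\iota(P).
\]
\end{definition}

If $\gamma$ is isolated, then $C_G(\iota(\gamma))=\iota(C_P(\gamma))$. This group is solvable, since it maps with cyclic kernel to the centralizer of a nontrivial element of $\pi$.

\begin{lemma}[Creation and persistence of isolation]\label{lem:isolated}
Let $\gamma\in P^\times$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma$ is hyperbolic on $\cT$, then it is isolated for $\iota'$.
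\item Suppose that $\gamma$ is isolated for $\iota$, is elliptic on $\cT$, and fixes no edge of $\cT$. Then $G$ is the only vertex of $T$ fixed by $\iota(\gamma)$, and $\gamma$ is isolated for $\iota'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g^{-1}\iota'(\gamma)g=\iota'(\beta)$, with $g\in G'$ and $\beta\in P$. By Lemma~\ref{lem:subtree}, the elements $\gamma$ and $\beta$ are both hyperbolic or both elliptic on $\cT$.

In case (i), the axes of $\iota'(\beta)$ and $\iota'(\gamma)$ lie in the surface subtree, and $g$ carries the first onto the second, preserving vertex types. So $g\in\iota'(P)$ by Lemma~\ref{lem:subtree}. This is the argument of \cite[Lemma~6.6]{Niu}.

In case (ii), suppose that $\iota(\gamma)$ fixes an edge $g_1A$ with $g_1\in G$. Isolation gives $g_1=\iota(\alpha)$ for some $\alpha\in P$, and then $\gamma$ fixes $\alpha e_0$. This is excluded, so $\iota(\gamma)$ fixes only the vertex $G$.

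Let $v$ be the unique vertex of $\cT$ fixed by $\gamma$, and let $w$ be a vertex fixed by $\beta$. Put $u=c(v)^{-1}g\,c(w)$. By \eqref{eq:crossing}, $u^{-1}\iota(\gamma)u=\iota(\beta)$. So $\iota(\gamma)$ fixes $uG$, which forces $u\in G$. Isolation gives $u=\iota(\alpha)$ with $\beta=\alpha^{-1}\gamma\alpha$. Then $\gamma$ fixes $\alpha w$, so $\alpha w=v$. Finally
\[
g=c(\alpha w)\,\iota(\alpha)\,c(w)^{-1}=\iota'(\alpha).\qedhere
\]
\end{proof}

\section{Recovering a cooriented surgery curve}\label{sec:recover}

We keep the notation of Section~\ref{sec:isolated}. The next two conditions will be supplied by earlier surgeries.

\begin{definition}
The rim surgery along $d$ is \emph{prepared} if the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Every element of $P^\times$ that is elliptic on $\cT$ is isolated for $\iota$.
\item For some $\eta\in P$ that is hyperbolic on $\cT$, the element $\iota(\eta)$ lies in a subgroup of $G$ isomorphic to some $K(J_n)\times\Z$.
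\end{enumerate}
\end{definition}

\subsection{The kernel and the knot group}

\begin{proposition}\label{prop:kernel}
Suppose that the surgery is prepared. Then $R$ is the normal subgroup generated by all perfect subgroups of the centralizers $C_{G'}(\iota'(\gamma))$, for $\gamma\in P^\times$. Moreover, the homeomorphism type of $(X,F')$ determines the isomorphism type of $K$.
\end{proposition}

\begin{proof}
Let $H$ be a perfect subgroup of $C_{G'}(\iota'(\gamma))$. If $\gamma$ is hyperbolic on $\cT$, this centralizer is solvable by Lemma~\ref{lem:isolated}(i), so $H=1$. If $\gamma$ is elliptic, then $r(H)$ lies in $C_G(\iota(\gamma))$, which is solvable by (P1). So $H\le R$. Conversely, $[K,K]$ is perfect, centralizes $h=\iota'(z)$, and normally generates $R$.

Now consider a homeomorphism between two pairs that result from prepared surgeries, and mark the data of the second with a star. By Lemma~\ref{lem:natural} and the first assertion, the induced isomorphism $\Phi$ of exterior groups satisfies $\Phi(R)=R^*$. By (K2), $\Phi(B)$ fixes a vertex of $T^*$. It meets $R^*$ nontrivially, so it lies in a conjugate of $B^*$. In the same way $\Phi^{-1}(B^*)$ lies in a conjugate of $B$. Since $B$ fixes only one vertex, it is not properly contained in any of its conjugates. Hence $\Phi(B)$ is a conjugate of $B^*$. Dividing by the centers gives $K\cong K^*$.
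\end{proof}

\subsection{The curve and its coorientation}

\begin{proposition}\label{prop:recover}
Suppose that the surgery is prepared. Let $\Phi\in\Aut(G')$ and $\varphi\in\Aut(P)$ satisfy $\Phi\iota'=\iota'\varphi$ and $\varphi(\gen\mu)=\gen\mu$. Let $f$ be a homeomorphism of $\Sigma$ that induces the same outer automorphism of $\pi$ as $\varphi$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is $\bar\Phi\in\Aut(G)$ with $r\Phi=\bar\Phi r$ and $\bar\Phi\iota=\iota\varphi$;
\item $f$ is isotopic to a homeomorphism that preserves $d$ and its coorientation.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:kernel} gives $\Phi(R)=R$. Together with $r\iota'=\iota$, this proves (i). We prove (ii) in four steps.

\smallskip
\emph{Step 1: $f$ preserves $d$.} By (P1) and Lemma~\ref{lem:isolated}, every element of $P^\times$ that is not isolated for $\iota'$ fixes an edge of $\cT$. The element $z$ is not isolated for $\iota'$, because $K$ centralizes $\iota'(z)$. So neither $\varphi(z)$ nor $\varphi^{-1}(z)$ is isolated. Hence $f(d)$ and $f^{-1}(d)$ are freely homotopic to powers $d^{\,i}$ and $d^{\,j}$. Then $d$ is conjugate to $d^{\,ij}$, and translation lengths in a metric of constant curvature give $|ij|=1$. After an isotopy, $f(d)=d$.

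Suppose from now on, for a contradiction, that $f$ reverses the coorientation of $d$. A suitable lift of $f$ gives a $\varphi$-equivariant automorphism of $\cT$. Compose $\varphi$ with an inner automorphism of $P$, and $\Phi$ with the corresponding inner automorphism of $G'$, so that this automorphism preserves $e_0$. It then exchanges $v_0$ and $w_0$. Thus $\varphi$ preserves $P_{e_0}$ and exchanges $P_{v_0}$ with $P_{w_0}$.

\smallskip
\emph{Step 2: $\Phi\iota(P)$ fixes a vertex of $T$.} In this step $P$ acts on $T$ through the injection $\Phi\iota$. Each $P_v$ fixes a vertex: by \eqref{eq:crossing}, $\Phi\iota(P_v)$ is conjugate to $\Phi\iota'(P_v)=\iota'(\varphi(P_v))$, and $\varphi(P_v)$ is again a vertex stabilizer of $\cT$. The element $\eta$ also fixes a vertex, by (P2) and (K2).

If $\chi(\Sigma)=0$, then $\cT$ is a line. The subgroup $P_{e_0}$ is normal in $P$, and $\gen{P_{e_0},\eta}$ has finite index. The elliptic element $\eta$ preserves the nonempty subtree of $T$ fixed by $P_{e_0}$, and so fixes a vertex of it. Therefore $P$ has a finite orbit and fixes a vertex.

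If $\chi(\Sigma)<0$, then $d$ does not bound a M\"obius band, since $f$ exchanges its sides. So each $P_v$ is nonabelian and fixes a unique vertex $x_v$ of $T$. If $x_{v_0}=x_{w_0}$, then all the $x_v$ coincide, and $P$ fixes this vertex. Otherwise map each edge $e$ of $\cT$, with ends $v$ and $w$, onto the nondegenerate segment $[x_v,x_w]$. This segment is fixed by $P_e$. Distinct edges of $\cT$ correspond to distinct geodesic axes in the hyperbolic plane, so their stabilizers do not commute. Their segments thus cannot share an edge of $T$. The map $\cT\to T$ is therefore an equivariant embedding, and $\eta$ is hyperbolic on $T$. This is impossible.

\smallskip
\emph{Step 3: $\Phi(\ell)$ is conjugate to $\ell^{-1}$.} If $\Phi\iota(P)$ lay in a conjugate of $B$, then applying $r$ would give $\iota(P)\le gAg^{-1}$ for some $g\in G$. The element $z$ is isolated for $\iota$ by (P1), so we would have $g\in\iota(P)$ and $P=P_{e_0}$, which is false. Hence $\Phi\iota(P)\le uGu^{-1}$ for some $u\in R$. Put $\Phi_1(x)=u^{-1}\Phi(x)u$. Elements of $\Phi_1\iota(P)$ lie in $G$, so they equal their images under $r$. By (i),
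\begin{equation}\label{eq:two}
\Phi_1\iota(\gamma)=\iota\varphi(\gamma),\qquad
\Phi_1\iota'(\gamma)=u^{-1}\,\iota'\varphi(\gamma)\,u\qquad(\gamma\in P).
\end{equation}

Suppose first that $\Sigma$ cut along $d$ is not an annulus. Then each of $P_{v_0}$ and $P_{w_0}$ contains an element fixing no edge of $\cT$. By (P1) and Lemma~\ref{lem:isolated}(ii), the centralizers of $\iota(P_{v_0})$ and $\iota(P_{w_0})$ in $G'$ lie in $G$, and so meet $R$ trivially. Substitute \eqref{eq:sides} in \eqref{eq:two}. Taking $\gamma\in P_{v_0}$ shows that $u^{-1}\ell$ centralizes $\iota(P_{w_0})$. Taking $\gamma\in P_{w_0}$ shows that $u\,\Phi_1(\ell)$ centralizes $\iota(P_{v_0})$. Both elements lie in $R$. Hence $u=\ell$ and $\Phi_1(\ell)=\ell^{-1}$.

Suppose next that $\Sigma$ cut along $d$ is an annulus. Then $P_{v_0}=P_{w_0}=P_{e_0}$ is normal in $P$. Taking $\gamma\in P_{e_0}$ in \eqref{eq:two} shows that $u$ centralizes $A$. By \eqref{eq:free}, the elements $\ell_e$, for the edges $e$ of $\cT$, freely generate a subgroup $L\le R$.

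We claim that $u\in L$. Conjugation by $A$ permutes the free factors in \eqref{eq:free}, so it fixes each syllable $gyg^{-1}$ of the normal form of $u$. In particular $hgA=gA$, and isolation of $z$ gives $g\in\iota(P)$. So $g$ normalizes $A$, and $y$ commutes with $m$. By (K1), $y\in C_K(m)\cap[K,K]=\gen\ell$. This proves the claim.

Choose $\tau\in P$ with $\tau v_0=w_0$, and put $e'=\tau^{-1}e_0$ and $t=\iota\varphi(\tau)$. Since $f$ reverses the line $\cT$, we have $\varphi(\tau)v_0=\tau^{-1}v_0$. So \eqref{eq:crossing} gives $\iota'(\tau)=\ell\,\iota(\tau)$ and $\iota'\varphi(\tau)=\ell_{e'}^{-1}t$. By \eqref{eq:two},
\[
\Phi_1(\ell)=u^{-1}\,\ell_{e'}^{-1}\,(tut^{-1}).
\]
Conjugation by $t$ permutes the basis of $L$, so this is an element of $L$ with exponent sum $-1$. It lies in $\Phi_1(B)$, so it is elliptic on $T$ by (K2). It is therefore conjugate in $R$ into a free factor, and its cyclic reduction in $L$ involves only one letter $\ell_e$. The exponent is $-1$, so $\Phi_1(\ell)$ is conjugate to $\ell^{-1}$.

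\smallskip
\emph{Step 4: the contradiction.} Compose $\Phi$ with an inner automorphism to obtain $\Phi_2$ with $\Phi_2(\ell)=\ell^{-1}$. The element $\ell$ lies in $R$, so it fixes no edge of $T$, and $B$ is its only fixed vertex. Each of $\Phi_2(B)$ and $\Phi_2^{-1}(B)$ contains $\ell$ and fixes a vertex by (K2). Hence $\Phi_2(B)=B$. The induced automorphism of $B/Z(B)=K$ inverts $\ell$, contrary to (K3).
\end{proof}

\section{Construction and rigidity of the surfaces}\label{sec:rigid}

Say that two curves \emph{cross} if each is hyperbolic on the tree of the other.

\begin{lemma}[A cooriented filling system]\label{lem:filling}
There is a finite set $\cC$ of curves with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nontrivial element of $\pi$ is hyperbolic on $\cT_d$ for some $d\in\cC$.
\item The graph on $\cC$ that joins crossing curves is connected and has at least one edge.
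\item A homeomorphism that preserves the isotopy class of each cooriented curve in $\cC$ is isotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
On the torus take two curves meeting once. A homeomorphism as in (iii) acts trivially on $H^1(\Sigma;\Z)$, and hence on $\pi$.

On the Klein bottle write $\pi=\gen{x,y\mid yxy^{-1}=x^{-1}}$. Take the nonseparating curve $x$ and the curve $y^2$, which separates the M\"obius bands with cores $y$ and $xy$. An element $x^iy^j$ is hyperbolic on $\cT_x$ if $j\ne0$, and on $\cT_{y^2}$ if $j=0$ and $i\ne0$. This gives (i) and (ii). Every automorphism has the form $x\mapsto x^{\pm1}$, $y\mapsto x^iy^{\epsilon}$ with $\epsilon=\pm1$. Preserving the coorientation of $x$ forces $\epsilon=1$. Preserving each M\"obius band forces $i$ to be even. Such an automorphism is inner.

Let $\chi(\Sigma)<0$. Take the curves of Proposition~\ref{prop:curves}, add curves whose dual classes span $H^1(\Sigma;\Q)$, and discard repeated isotopy classes. An element that is elliptic for all of these lies in $\pi^{d_1\cdots d_p}=1$, which proves (i).

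Fix a hyperbolic metric. For $d\in\cC$, let $d^*$ be the geodesic isotopic to $d$, or the geodesic core of the M\"obius band if $d$ bounds one. An element is hyperbolic on $\cT_d$ exactly when its closed geodesic has a transverse intersection with $d^*$. By (i), the geodesics $d^*$ cut $\Sigma$ into disks. Their union is therefore connected, and (ii) follows.

The total length of a filling family of simple closed geodesics has a unique minimum on Teichm\"uller space \cite{Kerckhoff}. For nonorientable $\Sigma$, apply this to the orientation cover, where the minimum is fixed by the deck involution. A homeomorphism as in (iii) fixes this minimum, and so is homotopic to an isometry of some hyperbolic metric. It acts trivially on $H^1(\Sigma;\Q)$, and hence on all rational cohomology. Its Lefschetz number is thus $\chi(\Sigma)<0$. The Lefschetz number of an isometry is the Euler characteristic of its fixed set. For a nontrivial isometry that set consists of points and circles, so our isometry is the identity.
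\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All surgeries will take place inside $U$. By Corollary~\ref{cor:injective}, surgeries turn $F$ into a peripherally injective surface $F_0$. Using Lemma~\ref{lem:filling}(ii), choose a sequence
\[
d_1,\dots,d_s,d_{s+1},\dots,d_N
\]
in $\cC$ in which consecutive curves cross, and in which each of the parts $d_1,\dots,d_s$ and $d_{s+1},\dots,d_N$ contains every member of $\cC$. Let $F_i$ be obtained from $F_{i-1}$ by ordinary rim surgery along $d_i$. Use the knot $J_1$ for $i<N$, and any one of the knots $J_n$ for $i=N$. Write $\iota_i\colon P\to G_i$ for the peripheral injections and $\cT_i=\cT_{d_i}$. By Section~\ref{sec:surgery}, the surface $F_N$ satisfies (a) and (b).

We claim that, for $i\ge s$, every $\gamma\in P^\times$ fixing no edge of $\cT_i$ is isolated for $\iota_i$. Let $j\le i$ be the last index for which $\gamma$ is hyperbolic on $\cT_j$; it exists by Lemma~\ref{lem:filling}(i). By Lemma~\ref{lem:isolated}(i), $\gamma$ is isolated for $\iota_j$. For $j<l\le i$, the element $\gamma$ is elliptic on $\cT_l$. It fixes no edge of $\cT_l$. For $l=i$ this is assumed. For $l<i$, its image in $\pi$ would otherwise be conjugate to a nonzero power of $d_l$, and so would be hyperbolic on $\cT_{l+1}$. Repeated use of Lemma~\ref{lem:isolated}(ii) proves the claim.

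It follows that the $i$-th surgery is prepared for every $i>s$. Indeed, an element of $P^\times$ that is elliptic on $\cT_i$ fixes no edge of $\cT_{i-1}$, because $d_{i-1}$ crosses $d_i$. The claim then gives (P1). For (P2), take for $\eta$ the parallel $z$ of $d_{i-1}$. Its image lies in the group $K(J_1)\times\Z$ introduced by the preceding surgery.

Let a homeomorphism of $(X,F_N)$ restrict to $f$ on $\Sigma$. Lemma~\ref{lem:natural} gives $\Phi_N\in\Aut(G_N)$ and $\varphi\in\Aut(P)$ with $\Phi_N\iota_N=\iota_N\varphi$. Apply Proposition~\ref{prop:recover} for $i=N,N-1,\dots,s+1$ in turn. At each stage, part (ii) shows that $f$ preserves the cooriented curve $d_i$ up to isotopy. Part (i) provides $\Phi_{i-1}\in\Aut(G_{i-1})$ with $\Phi_{i-1}\iota_{i-1}=\iota_{i-1}\varphi$, for the same $\varphi$. So $f$ preserves every cooriented curve in $\cC$, and it is isotopic to the identity by Lemma~\ref{lem:filling}(iii). Thus $F_N$ is rigid.

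Finally, the groups $K(J_n)$ are pairwise nonisomorphic. By Proposition~\ref{prop:kernel}, different choices of the last knot give inequivalent surfaces.
\end{proof}

\section{Alexander modules and homology classes}\label{sec:classes}

\subsection{Surfaces in the \texorpdfstring{$4$}{4}-sphere}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
By Alexander duality, the meridian of a closed connected surface in $S^4$ generates $H_1(E_F;\Z/2)=\Z/2$. So Theorem~\ref{thm:main} applies. For oriented $F$, part (b) with coefficients in $\Z[t^{\pm1}]$ shows that the Alexander modules are unchanged. For nonorientable $F$, the normal Euler number is unchanged because the surgeries identify $\nu F'$ with $\nu F$ as oriented manifolds.
\end{proof}

A classical knot and its spin have isomorphic groups, with corresponding meridians. Adding a trivial handle to a surface changes neither its exterior group nor its meridian. Hence every classical Alexander module occurs in every genus, and Corollary~\ref{cor:sphere} contains \cite[Theorem~1.1]{Niu}.

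\subsection{Representatives with nontrivial meridian}
It remains to find surfaces to which Theorem~\ref{thm:main} applies in a given homology class. All manifolds in this subsection are oriented.

\begin{lemma}[Joining components]\label{lem:join}
Let $L$ be a nonempty closed submanifold of codimension two in the interior of a connected manifold $W$ of dimension three or four. Let $Q$ be a finite simple group, and let $\rho\colon\pi_1(W\setminus L)\to Q$ send every meridian to a conjugate of a fixed involution. Let $O\subset\operatorname{int}W$ be a connected open set meeting every component of $L$. Then $L$ and $\rho$ can be changed inside $O$ so that $L$ becomes connected, while its homology class and the condition on meridians are preserved.
\end{lemma}

\begin{proof}
Add small split unknots in $O$, and send their meridians to conjugates of the involution that generate $Q$. Now $\rho$ is surjective on $\pi_1(O\setminus L)$. Any two components can therefore be joined by an arc in $O$ such that their meridians, compared along the arc, have the same image. Attach a $1$-handle along this arc, compatibly with the orientations. The complement of the trace of this move in $W\times[0,1]$ is obtained from $W\setminus L$, up to homotopy, by attaching one $2$-cell. This cell identifies the two meridians up to inversion. So $\rho$ extends over it, and restricts to the new complement. Repeat until $L$ is connected.
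\end{proof}

Let $\mathcal D$ be a disk bundle over a closed surface. A \emph{pattern} in $\mathcal D$ is a closed connected surface $S\subset\operatorname{int}\mathcal D$, homologous to the zero section, together with a homomorphism from $\pi_1(\mathcal D\setminus S)$ to some group that kills $\pi_1(\partial\mathcal D)$ but not the meridian of $S$. If $\mathcal D=\nu F\subset X$, this homomorphism extends trivially over $E_F$. So $S$ is a representative of $[F]$ with nontrivial meridian in $X$.

\begin{lemma}\label{lem:torus}
The trivial disk bundle over the torus contains a pattern of genus one that meets some fiber transversely in three points.
\end{lemma}

\begin{proof}
Take three parallel cores of $S^1\times D^2$, two oriented positively and one negatively. The group of their complement is the product of $\Z$ with the free group on three meridians. Map it to $A_5$ by killing $\Z$ and sending the meridians to $(12)(34)$, $(13)(24)$ and $(14)(23)$. The product of these elements is $1$, so the boundary torus maps trivially. Apply Lemma~\ref{lem:join} away from one meridian disk of the solid torus. This gives a knot meeting that disk in three points. Its product with a circle is the required pattern.
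\end{proof}

The next lemma uses the group and the representation with which Hughes and Ruberman \cite[Section~4]{HR} construct surfaces of square one with nontrivial complement group. Their ambient manifold is not specified in advance. We use transversality to work in a given one.

\begin{lemma}\label{lem:one}
The disk bundle of Euler number one over $S^2$ contains a pattern.
\end{lemma}

\begin{proof}
Let $Q$ be the Mathieu group $M_{23}$. It is simple, contains the dihedral group of order eight, and satisfies $H_1(Q)=H_2(Q)=H_3(Q)=0$ with integer coefficients \cite{Milgram}. Let $\mathcal D$ be the disk bundle of Euler number one over the torus. Then $\pi_1(\partial\mathcal D)$ is the integral Heisenberg group, whose center is generated by the fiber. Reduction modulo two maps it onto the dihedral group of order eight, and hence to $Q$, sending the fiber to an involution.

Let $Z$ be obtained by attaching $\mathcal D$ to a $K(Q,1)$ along the corresponding map of $\partial\mathcal D$. It is simply connected, because the involution normally generates $Q$. The homology sequence of the pair $(Z,K(Q,1))$ shows that
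\[
H_2(Z)\cong H_2(\mathcal D,\partial\mathcal D)\cong\Z
\]
and that some $\xi\in H_4(Z)$ maps to the fundamental class of $(\mathcal D,\partial\mathcal D)$. The Thom class gives a generator $u$ of $H^2(Z)$, and $\langle u^2,\xi\rangle=1$ because the Euler number is one. So $\xi\cap u$ generates $H_2(Z)$.

Let $\widetilde Z\to Z$ be the circle bundle with Euler class $u$. It is $2$-connected. In the Gysin sequence
\[
H_4(Z)\xrightarrow{\ \cap u\ }H_2(Z)\longrightarrow H_3(\widetilde Z),
\]
the first map is onto, so the second is zero. Let $j\colon S^2\to Z$ represent the generator of $H_2(Z)$ dual to $u$. The pullback of $\widetilde Z$ by $j$ is the Hopf bundle, and the resulting map $S^3\to\widetilde Z$ represents the image of $[j]$ in $H_3(\widetilde Z)$. By the Hurewicz theorem it is null-homotopic. So the composite of the Hopf map with $j$ is null-homotopic, and $j$ extends to a map $\CP^2\to Z$.

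Make this map transverse to the zero section of $\mathcal D$. The preimage is a surface of degree one. Its complement maps to the complement of the zero section, which is a $K(Q,1)$, and every meridian goes to a conjugate of the involution. Make the surface connected by Lemma~\ref{lem:join}. Removing a small open ball disjoint from it leaves the required disk bundle, whose boundary is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Theorem~\ref{thm:main}, and because trivial handles may be added, it suffices to find a connected representative of genus at most $g$ with nontrivial meridian.

If the meridian of a representative is trivial, a normal disk and a null-homotopy of its boundary form a sphere with intersection number $\pm1$ with $\alpha$. This proves (i).

For the other cases we take fiber sums of patterns. Let $S\subset\mathcal D$ be a pattern that meets a fiber transversely in a set $\Omega$ of $w$ points. After an isotopy, $S$ is the product $\Delta\times\Omega$ over a small disk $\Delta$ in the base. Take $p\ge1$ copies of $(\mathcal D,S)$, and remove the part over the interior of $\Delta$ from each. Attach them to $\Sigma'\times(D^2,\Omega)$, where $\Sigma'$ has genus $g'$ and $p$ boundary components. The Euler number of the new bundle is $p$ times that of $\mathcal D$. The new surface is connected and meets a fiber algebraically once. By an Euler characteristic count, its genus is
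\begin{equation}\label{eq:genus}
p\,g(S)+w\,g'+(p-1)(w-1).
\end{equation}
Extend the homomorphisms over $\Sigma'\times(D^2\setminus\Omega)$ through the projection to $D^2\setminus\Omega$. The pieces are joined along a tree, so these maps define a homomorphism on the group of the new complement. It kills the boundary group but not the meridian. Thus the new surface is a pattern.

For (ii), represent $\alpha$ by a surface of genus $g_1=\max(1,g_\alpha)$. Use Lemma~\ref{lem:torus}, with $w=3$, $p=1$ and $g'=g_1-1$. This gives a pattern of genus $3g_1-2\le g$ in its normal bundle.

For (iii), fix a pattern $S$ as in Lemma~\ref{lem:one} and a transverse fiber meeting it in $w$ points. Put $C=\max(3,g(S)+w)$. The case $\alpha\cdot\alpha=0$ follows from (ii). Otherwise reverse the orientation of $X$ if necessary, so that $\alpha\cdot\alpha>0$. Take $p=\alpha\cdot\alpha$ and $g'=g_\alpha$. This gives a pattern in the normal bundle of a genus-$g_\alpha$ representative. By \eqref{eq:genus}, its genus is at most $C(g_\alpha+\alpha\cdot\alpha)$.
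\end{proof}

\end{document}
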